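\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[A short proof of the analogue of Fekete's lemma]{A short proof of the analogue of Fekete's lemma for cancellative amenable semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of T.~Ceccherini-Silberstein, M.~Coornaert and F.~Krieger on the F\o lner averages of subadditive right-subinvariant functions on cancellative left-amenable semigroups. For groups, this theorem is the Ornstein-Weiss lemma, without any monotonicity assumption. The proof replaces quasi-tilings by an inequality that improves itself.
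\end{abstract}

\maketitle

\section{Introduction}

If a sequence of real numbers satisfies $u_{m+n} \leq u_m + u_n$ for all $m,n \geq 1$, then $u_n/n$ tends to $\inf_n u_n/n$. This is Fekete's lemma \cite{fekete}, and its proof takes a few lines. Its analogue for amenable groups and semigroups is usually deduced from a much longer tiling construction. The aim of this note is to show that the analogue also has a short proof. We begin with the definitions needed to state it.

Let $S$ be a semigroup and let $\PP_{fin}(S)$ be the collection of its finite subsets. For $s \in S$, write $L_s(t) = st$ and $R_s(t) = ts$. The semigroup is \emph{cancellative} when all the maps $L_s$ and $R_s$ are injective. It is \emph{left-amenable} when some finitely additive probability measure $m$, defined on all subsets of $S$, satisfies $m(L_s^{-1}(A)) = m(A)$ for all $s \in S$ and $A \subset S$. A \emph{left-F\o lner net} is a net $(F_i)_{i \in I}$ of non-empty finite subsets of $S$ with
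\begin{equation}
\label{e:folner}
\lim_i \frac{|sF_i \setminus F_i|}{|F_i|} = 0 \quad \text{for every } s \in S.
\end{equation}
Every left-amenable semigroup has such a net (see \cite[Theorem 3.5]{namioka}). Amenability plays no other role in what follows.

By a \emph{boundary function} we mean a map $b \colon \PP_{fin}(S) \to \R$ of the form
\[
b(A) = \sum_{s \in E} w_s \, |sA \setminus A|,
\]
where $E \subset S$ is finite, possibly empty, and the weights $w_s$ are non-negative real numbers.

The following result is due to T.~Ceccherini-Silberstein, M.~Coornaert and F.~Krieger \cite[Theorem 1.1]{cck}, except for the description of the limit in its last sentence, which comes with our proof.

\begin{theorem}
\label{t:main}
Let $S$ be a cancellative left-amenable semigroup. Suppose that the map $h \colon \PP_{fin}(S) \to \R$ is
\begin{enumerate}[\rm (H1)]
\item subadditive: $h(A \cup B) \leq h(A) + h(B)$ for all $A,B \in \PP_{fin}(S)$;
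\item right-subinvariant: $h(As) \leq h(A)$ for all $A \in \PP_{fin}(S)$ and $s \in S$;
\item bounded on singletons: for some $M \geq 0$, one has $h(\{s\}) \leq M$ for all $s \in S$.
\end{enumerate}
Then there is a real number $\lambda \geq 0$ such that every left-F\o lner net $(F_i)_{i \in I}$ of $S$ satisfies
\[
\lim_i \frac{h(F_i)}{|F_i|} = \lambda.
\]
More precisely, $\lambda$ is the infimum of the numbers $c \geq 0$ for which there is a boundary function $b$ with
\begin{equation}
\label{e:admissible}
h(A) \leq c|A| + b(A) \quad \text{for all non-empty } A \in \PP_{fin}(S).
\end{equation}
\end{theorem}

In a monoid, (H2) gives $h(\{s\}) \leq h(\{1_S\})$ for every $s$, so we also recover \cite[Corollary~1.2]{cck}.

\begin{corollary}
If $S$ is a cancellative left-amenable monoid, for instance an amenable group, then the conclusion of Theorem \ref{t:main} holds under {\rm (H1)} and {\rm (H2)} alone.
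\end{corollary}

The theorem is what makes topological entropy, measure-theoretic entropy and mean dimension independent of the F\o lner net used to compute them (see \cite[Section 5]{cck}).

For groups, it was obtained by E.~Lindenstrauss and B.~Weiss \cite[Theorem 6.1]{lw} when $h$ is non-decreasing, and by M.~Gromov \cite[Section 1.3.1]{gromov} in general. Further proofs are given in \cite{krieger}, \cite[Theorem 9.4.1]{coornaert} and \cite[Theorem 4.38]{kerr-li}, and a locally compact version in \cite[Theorem 4.8]{hs}. All the proofs we know, including that of \cite{cck}, rest on the quasi-tilings of D.~Ornstein and B.~Weiss \cite{ow}: one covers nearly all of a F\o lner set by nearly disjoint translates of tiles of many different scales, controlling the shape of the uncovered part at every stage. Short proofs are known when $h$ is strongly subadditive or satisfies Shearer's inequality (see \cite{ollagnier} and \cite[Proposition 3.3]{dfr}). They identify the limit with $\inf_{A \neq \varnothing} h(A)/|A|$, an identity that can fail under (H1)--(H3) \cite[Example 2.5]{qlz}.

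Our proof starts from the trivial bound $h(A) \leq M|A|$ and shows that a bound of the form \eqref{e:admissible} can be improved whenever $c$ exceeds the lower limit of $h(F_i)/|F_i|$. The improvement uses a single set $K$ and a single maximal subset. It requires no quasi-tiling, no $\varepsilon$-disjoint families and no hierarchy of invariance constants. Since $\lambda$ is defined without reference to a net, independence of the net needs no separate argument.

Several ingredients have earlier sources. The combination of maximality and double counting in Lemma \ref{l:filling} is adapted from the basic step of quasi-tiling (see \cite{ow}, \cite{gromov} and the Filling lemma of \cite{cck}). Error terms with the properties listed in Lemma \ref{l:boundary} are familiar from almost additive ergodic theorems \cite{ps}. Comparing an upper and a lower limit by covering a fixed proportion of a set cheaply is a device used by D.~Damanik and D.~Lenz \cite{dl} for linearly repetitive tilings. The closest argument we know is the proof by Y.~Qu, B.~Liang and G.~Zhang of a formula for relative mean dimension \cite[Section 4.2]{qlz}. They cover a fixed proportion of a F\o lner set by good tiles and bound the rest by an inequality similar to \eqref{e:admissible}. They derive that inequality, for non-decreasing functions on groups, from the Ornstein-Weiss lemma and the quasi-tiling theorem \cite[Corollary 3.3]{qlz}. Here the inequality is instead taken as the definition of $\lambda$, and its boundary term is absorbed into the subadditive function. This is what allows the scheme to prove the lemma itself.

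Section \ref{s:boundary} records the elementary properties of boundary functions. Section \ref{s:filling} contains the only combinatorial step, and Theorem \ref{t:main} is proved in Section \ref{s:proof}.

\section{Boundary functions}
\label{s:boundary}

Sums and non-negative multiples of boundary functions are boundary functions, and every boundary function vanishes on the empty set.

\begin{lemma}
\label{l:boundary}
Let $b$ be a boundary function on a cancellative semigroup $S$. For all $A,B \in \PP_{fin}(S)$ and $t \in S$, one has
\begin{enumerate}[\rm (i)]
\item $b(A \cup B) \leq b(A) + b(B)$;
\item $b(A \setminus B) \leq b(A) + b(B)$;
\item $b(At) \leq b(A)$.
\end{enumerate}
Moreover, $b(F_i)/|F_i| \to 0$ along every left-F\o lner net $(F_i)_{i \in I}$.
\end{lemma}

\begin{proof}
It is enough to treat $b(A) = |sA \setminus A|$. As $L_s$ is injective, we have $s(A \setminus B) = sA \setminus sB$. We also have $|sB| = |B|$, whence $|B \setminus sB| = |sB \setminus B|$. Assertions (i)--(iii) now follow from the inclusions
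\begin{align*}
s(A \cup B) \setminus (A \cup B) &\subset (sA \setminus A) \cup (sB \setminus B), \\
(sA \setminus sB) \setminus (A \setminus B) &\subset (sA \setminus A) \cup (B \setminus sB), \\
sAt \setminus At &\subset (sA \setminus A)t.
\end{align*}
The last assertion is \eqref{e:folner}.
\end{proof}

\section{Fillings}
\label{s:filling}

For $K \in \PP_{fin}(S)$, let $b_K$ denote the boundary function $b_K(A) := \sum_{k \in K} |kA \setminus A|$. The next lemma says that if a subadditive function has a small average on one set $K$, then it has a small average on a definite proportion of every nearly $K$-invariant set. The point is that this proportion does not depend on the size of $K$.

\begin{lemma}[Filling lemma]
\label{l:filling}
Let $S$ be a cancellative semigroup and let $g \colon \PP_{fin}(S) \to \R$ be subadditive and right-subinvariant, with $g(\varnothing) = 0$. Let $\mu > 0$ and $0 < \delta < 1$, and suppose that some non-empty finite set $K \subset S$ satisfies
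\[
g(K) \leq (1 - \delta)\mu|K|.
\]
Then every finite set $D \subset S$ has a subset $B$ such that
\begin{equation}
\label{e:filling}
g(B) \leq \mu|B| \quad \text{and} \quad |B| \geq \delta\big(|D| - b_K(D)\big).
\end{equation}
\end{lemma}

\begin{proof}
Among the subsets $B \subset D$ with $g(B) \leq \mu|B|$, of which the empty set is one, choose one of largest cardinality. Put $T := \{t \in D : Kt \subset D\}$. Each $t \in D \setminus T$ satisfies $kt \in kD \setminus D$ for some $k \in K$. Since the maps $L_k$ are injective, it follows that $|T| \geq |D| - b_K(D)$.

We claim that $|Kt \cap B| \geq \delta|K|$ for all $t \in T$. If this fails for some $t$, then $|Kt \setminus B| > (1 - \delta)|K|$, because $|Kt| = |K|$. Thus $B \cup Kt$ is a subset of $D$ that is larger than $B$, and
\[
g(B \cup Kt) \leq g(B) + g(K) \leq \mu|B| + \mu(1 - \delta)|K| \leq \mu|B \cup Kt|.
\]
This contradicts the choice of $B$ and proves the claim.

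Now count the pairs $(k,t) \in K \times T$ with $kt \in B$. By the claim, there are at least $\delta|K||T|$ of them. By injectivity of the maps $L_k$, there are at most $|K||B|$. Hence $|B| \geq \delta|T| \geq \delta(|D| - b_K(D))$.
\end{proof}

\section{Proof of the main result}
\label{s:proof}

Let $S$ and $h$ be as in Theorem \ref{t:main}. Resetting $h(\varnothing) := 0$ affects neither the hypotheses nor the conclusion, so we assume that $h(\varnothing) = 0$. By (H1) we have $h(A) \leq 2h(A)$, and together with (H3) we get
\[
0 \leq h(A) \leq M|A| \quad \text{for all } A \in \PP_{fin}(S).
\]
Call a number $c \geq 0$ \emph{admissible} if \eqref{e:admissible} holds for some boundary function $b$. Note that \eqref{e:admissible} then also holds for $A = \varnothing$. The number $M$ is admissible, with $b = 0$. So the infimum $\lambda$ of the admissible numbers lies in $[0,M]$, and it depends only on $h$.

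Let $(F_i)_{i \in I}$ be any left-F\o lner net. Taking $A = F_i$ in \eqref{e:admissible} and using the last assertion of Lemma \ref{l:boundary}, we find that
\[
\limsup_i \frac{h(F_i)}{|F_i|} \leq \lambda.
\]
It remains to show that $\ell := \liminf_i h(F_i)/|F_i|$ is at least $\lambda$. Suppose that $\ell < \lambda$. Fix $\mu$ with $\ell < \mu < \lambda$, and then $\delta \in (0,1)$ with $\ell < (1 - \delta)\mu$. We shall prove that
\begin{equation}
\label{e:improvement}
\text{if $c$ is admissible, then so is $c - \delta(c - \mu)$.}
\end{equation}

Let $c$ be admissible, with boundary function $b$, and note that $c \geq \lambda > \mu > 0$. By Lemma \ref{l:boundary}, the map $g := h + b$ is subadditive and right-subinvariant, and
\[
\liminf_i \frac{g(F_i)}{|F_i|} = \ell < (1 - \delta)\mu.
\]
Hence some $K := F_i$ satisfies the hypothesis of Lemma \ref{l:filling}. Given any $D \in \PP_{fin}(S)$, that lemma provides a set $B \subset D$ satisfying \eqref{e:filling}, and we obtain
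\begin{align*}
h(D) &\leq h(B) + h(D \setminus B) && \text{(by (H1))} \\
&\leq h(B) + c|D \setminus B| + b(D \setminus B) && \text{(by \eqref{e:admissible})} \\
&\leq g(B) + c\big(|D| - |B|\big) + b(D) && \text{(by Lemma \ref{l:boundary}.(ii))} \\
&\leq c|D| - (c - \mu)|B| + b(D) && \text{(by \eqref{e:filling})} \\
&\leq \big(c - \delta(c - \mu)\big)|D| + b(D) + \delta(c - \mu)\,b_K(D) && \text{(by \eqref{e:filling}).}
\end{align*}
The map $b + \delta(c - \mu)\,b_K$ is a boundary function that does not depend on $D$, and $c - \delta(c - \mu) > \mu > 0$. This proves \eqref{e:improvement}.

Consequently, $\lambda \leq c - \delta(c - \mu)$ for every admissible $c$. As $\delta$ and $\mu$ were fixed before $c$, we may let $c$ tend to $\lambda$ through admissible values. We get $\lambda \leq \lambda - \delta(\lambda - \mu) < \lambda$, which is absurd. Therefore $\ell \geq \lambda$, and $h(F_i)/|F_i|$ converges to $\lambda$. This proves Theorem \ref{t:main}. \qed

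\begin{remarks}
1) Iterating \eqref{e:improvement} from $c = M$ would produce a succession of sets $K$, which correspond to the scales of a quasi-tiling. We never have to keep track of them. All that one step needs to know about the previous ones is contained in the function $b$, and taking the infimum reduces the iteration to a single step.

2) The injectivity of the maps $R_t$ was used only once, in the equality $|Kt| = |K|$, but it cannot simply be dropped. Let $S = \{x,y\}$ with the product $st := t$, and let $h$ be constant equal to $1$. Every $L_s$ is the identity, so $S$ is left-amenable and the maps $L_s$ are injective. Conditions (H1)--(H3) hold, yet the constant left-F\o lner nets $\{x\}$ and $\{x,y\}$ give the limits $1$ and $1/2$.
\end{remarks}

\end{document}
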